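# Berkovich spaces over a Banach ring: local study in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local rings of Berkovich affine spaces over an arbitrary Banach ring. We assume only that the functions vanishing at a point $b$ of the base can be divided by finitely many of them, with bounds and without shrinking the domain. The local rings above $b$ are then noetherian, and regular if the local ring at $b$ is. They are excellent in residue characteristic zero, and in residue characteristic $p$ under a finiteness condition on Frobenius. Over a regular base, coherence passes to the affine spaces. The dimension of the base is arbitrary. We also show that Poineau's condition, which lets the domain shrink, does not suffice in dimension two.

## Introduction

Complex analytic geometry rests on a few local facts: rings of germs are noetherian, excellent, and regular on manifolds, and the structure sheaf is coherent. These facts also hold for V. Berkovich's good analytic spaces over a complete ultrametric field ([Be93], [Du]). Berkovich's affine spaces are defined over any Banach ring $\mathcal A$, and J. Poineau proved the same facts over $\mathbf Z$ and over a class of *base rings* [Po13].

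At each point $b$ of the spectrum of a base ring, the local ring $\mathcal O_b$ is required to be *strongly regular* and of *dimension at most one*. There is a further condition on boundaries at trivially valued points of positive characteristic, and excellence is obtained when $\mathcal O_b$ has characteristic zero. Later developments of the theory ([LP], [Bg]) keep these hypotheses. The bound on the dimension is needed for Weierstrass division, which applies only to a function that is non-zero on the fibre. Over a discrete valuation ring one gets such a function by removing a power of the uniformizer. Nothing similar can be done with $u-vT$ when $u,v$ are parameters of the base.

One would like the same theorem without the bound on the dimension. That statement is false: we construct a Banach ring that satisfies every requirement on a base ring, except that one local ring has dimension two, and whose affine line has a non-noetherian local ring (Theorem 7.1).

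The defect is that strong regularity allows the domain to shrink at each division. We call $b$ *privileged* when the division can be done without this loss (Definition 2.1). The definition says nothing about noetherianity, regularity, dimension or boundaries. For a point $x$ of $\mathbf A^{n,\mathrm{an}}_{\mathcal A}$ above a privileged point $b$, we prove the following.

1. The rings $\mathcal O_b$ and $\mathcal O_x$ are noetherian, and $\mathcal O_b\to\mathcal O_x$ is flat with regular closed fibre. In particular $\mathcal O_x$ is regular if and only if $\mathcal O_b$ is (Theorem 4.2).
2. The ring $\mathcal O_x$ is excellent if $b$ has residue characteristic zero, or has residue characteristic $p$ and is $F$-finite (Theorem 5.5). Excellence of $\mathcal O_b$ is part of the conclusion. Over a hybrid field $k$ with $[k:k^p]<\infty$, all the local rings are excellent exactly when $\hat k/k$ is separable (Corollary 5.6).
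3. On an open subset of the base whose points are privileged with regular local rings, coherence of the structure sheaf implies coherence for every analytic space above it (Theorem 6.6).

All points are privileged for the rings listed in [Po13], so we recover the theorems over $\mathbf Z$. Every strong field gives a privileged point too, and there are privileged points of every dimension (Example 2.2). Three limits should be stated. We do not claim that every abstract strong discrete valuation ring of [Po13] gives a privileged point. In residue characteristic $p$, our general criterion for excellence is only sufficient. Coherence is proved only over regular bases.

Several ideas are borrowed. Statement 1 is modelled on A. Gleason's theorem on finitely generated maximal ideals of complex Banach algebras [Gl], and our terminology recalls the privileged neighbourhoods of Cartan and Douady [Do]. The division algorithm and Proposition 5.1 adapt those of Grauert and Hironaka (see [Gr]) to rings with no coordinates and no coefficient field. Lemniscates and thick points come from [Po13], and flatness over geometric base rings is in [Bg]. Lemma 5.2 uses the weighted centres of [ATW] and [McQ], and Lemma 6.1 is a form of H. Rossi's local maximum principle [Ro].

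Section 1 fixes notation. Section 2 proves the division theorem, and Section 3 gives uniform Cauchy estimates on lemniscates. Sections 4, 5 and 6 treat noetherianity, excellence and coherence. The counterexample is in Section 7.

## 1. Preliminaries

Banach rings are commutative and their morphisms are bounded. A norm with $\|fg\|\le C\|f\|\|g\|$ is tacitly replaced by an equivalent submultiplicative one. An element of a Banach ring $E$ is invertible if and only if it has no zero on $\mathcal M(E)$, and its spectral radius is its maximum there [Be90, 1.2.4, 1.3.1].

Fix a Banach ring $\mathcal A$. Put $X_n=\mathbf A^{n,\mathrm{an}}_{\mathcal A}$ and $B=X_0=\mathcal M(\mathcal A)$. Let $\pi:X_{n+1}\to X_n$ be the projection that forgets the last coordinate $T$. For compact $V\subset X_n$, let $\mathcal B(V)$ be the completion, for the uniform norm, of the ring of fractions without poles on $V$. The local ring $\mathcal O_x$ is the inductive limit of the $\mathcal B(V)$ over the compact neighbourhoods of $x$. Its maximal ideal is $\mathfrak m_x$, its residue field is $\kappa(x)$, and the completion of $\kappa(x)$ is $\mathcal H(x)$. An *analytic space* is locally defined by finitely many functions on an open subset of some $X_n$.

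A *box* is a compact set defined by finitely many inequalities $|g|\le r$ or $|g|\ge r$, with $g$ a polynomial and $r>0$. Boxes form a basis of neighbourhoods, and $\mathcal M(\mathcal B(V))=V$ for a box $V$.

We number the statements of [Po13] as in the first arXiv version. A noetherian ring $\mathcal O_b$ of dimension $e$ is *strongly regular* [Po13, 8.3] if there are $u_1,\dots,u_e\in\mathfrak m_b$ and a basis $\mathcal U$ of spectrally convex compact neighbourhoods of $b$ with two properties. First, $\mathcal U$ contains a basis of neighbourhoods of each of its members. Second, if $U\in\mathcal U$ lies in the interior of a compact set $V$, then every $f\in\mathcal B(V)$ with $f(b)=0$ equals $\sum u_if_i$ in $\mathcal B(U)$, with $\|f_i\|_U\le K_{U,V}\|f\|_V$. When $e=0$, one speaks of a *strong field*.

A point $x\in X_{n+1}$ above $b\in X_n$ is *thick* if $T(x)$ is algebraic over $\kappa(b)$. We use two results of Poineau.

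**(1.1)** The ring $\mathcal O_x$ is henselian. The valued field $\kappa(x)$ is henselian, and equals $\mathbf R$ or $\mathbf C$ if it is archimedean [Po13, §4].

**(1.2)** If $x$ is not thick, every $f\in\mathfrak m_x$ vanishes on a neighbourhood of $x$ in the fibre $\pi^{-1}(b)$ [Po13, 7.5].

The reference for (1.2) has an extra hypothesis when $\mathcal H(b)$ is trivially valued. It is not needed: in that case $\kappa(b)=\mathcal H(b)$, so $x$ is not a rigid point and the local ring of the fibre at $x$ is a field.

## 2. Division theorem

**Definition 2.1.** Let $V$ be a compact neighbourhood of $x\in X_n$. A *chart* on $V$ is a Banach ring $E$ with morphisms $\mathcal B(V)\to E\to\mathcal B(W)$ whose composite is the restriction to a compact neighbourhood $W\subset V$ of $x$.

The point $x$ is *privileged* if there are $u_1,\dots,u_e\in\mathfrak m_x$ such that every small enough $V$ carries a chart $E$ with the following property, for some constant $C$:

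$(*)$ every $f\in E$ with $f(x)=0$ equals $\sum u_if_i$, with $f_i\in E$ and $\|f_i\|\le C\|f\|$.

A chart on $V$ is also a chart on any larger set, so it is enough to test a basis of neighbourhoods.

**Example 2.2.** (a) One can take $E=\mathcal B(V)$ if this ring injects into $\mathcal H(x)$, or if it is a complete discrete valuation ring, normed by its valuation, with closed point $x$. This covers all points of the spectra of complete valued fields, hybrid fields, discrete valuation rings and rings of integers of number fields. If $\mathcal O_x$ is a strong field, take the quotient of $\mathcal B(V)$ by the ideal of $x$.

(b) Suppose $\mathcal A$ is a Banach algebra over a complete non-trivially valued field. By the open mapping theorem, it suffices that $u_1,\dots,u_e$ generate the ideal of $x$ in $\mathcal B(V)$ for a basis of neighbourhoods $V$.

(c) Let $\mathcal A$ be any ring with the trivial norm. Let $\mathfrak p$ be generated by a regular sequence $u_1,\dots,u_e$, with $D=\mathcal A/\mathfrak p$ an integrally closed domain. Then the trivial absolute value of $D$ is a privileged point.

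Indeed, it has a basis of neighbourhoods $V_\rho=\{|g|\ge r,\ \max|u_i|\le\rho\}$, with $g\notin\mathfrak p$ and $r,\rho\in(0,1)$. In the $\mathfrak p$-adic completion of $\mathcal A[1/g]$, consider the sums $\sum a_\alpha g^{-j_\alpha}u^\alpha$, with $a_\alpha\in\mathcal A\setminus\{0\}$ and $j_\alpha\ge0$, for which $\sup r^{-j_\alpha}\rho^{|\alpha|}$ is finite. They form a Banach ring $E_\rho$, normed by the infimum of these suprema.

A term with $a_\alpha\in\mathfrak p$ can be moved to the next degree. This gives $(*)$ and well-defined morphisms $E_\rho\to\mathcal B(V_{\rho'})$ for $\rho'<\rho$. It also gives $\|f\|\ge r^{-j}\rho^m$ when the initial form of $f$, which lies in $D[1/g][U_1,\dots,U_e]$, has degree $m$ and least denominator $g^j$. As $D$ is integrally closed, the spectral radius of $f$ is then at least $r^{1-j}\rho^m$. So subtracting a lift of the initial form multiplies the spectral radius by at most $1/r$. Doing this repeatedly yields a bounded morphism $\mathcal B(V_\rho)\to E_{r\rho}$.

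For the rest of this section, fix a privileged point $x$ and put $R=\mathcal O_x$.

A *monomial* of $R^\ell$ is a pair $\mu=(\alpha,j)\in\mathbf N^e\times\{1,\dots,\ell\}$. We write $|\mu|=|\alpha|$, and $u^\mu$ for $u^\alpha$ times the $j$-th basis vector. Order the monomials by degree, then lexicographically. Let $R^\ell_{>\mu}$ be generated by the $u^\nu$ with $\nu>\mu$.

For a submodule $N\subset R^\ell$, let $\Delta(N)$ be the set of $\mu$ with $u^\mu\in N+R^\ell_{>\mu}$. It is stable under adding $\mathbf N^e$. By Dickson's lemma it is a finite union of sets $\mu_k+\mathbf N^e$. Choose $g_k\in N$ and finite relations
$$u^{\mu_k}=g_k+\sum_{\nu>\mu_k}c_{k\nu}u^\nu,\qquad c_{k\nu}\in R.\tag{1}$$
Put $\lambda_i=1+\varepsilon^i$ and $w(\alpha,j)=\lambda\cdot\alpha+j\varepsilon^{e+1}$. For small $\varepsilon>0$, we have $w(\nu)>w(\mu_k)$ for each $\nu$ occurring in (1), and $|\mu|\le w(\mu)\le2|\mu|+1$ for all $\mu$.

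Choose $V$ on which (1) holds, a chart $E\to\mathcal B(W)$ on $V$ satisfying $(*)$, and $\rho\in(0,1)$. Let $L$ be the Banach ring of series $\sum a_\alpha U^\alpha$ over $E$ with $\sum\|a_\alpha\|\rho^{\lambda\cdot\alpha}<\infty$. Give $L^\ell$ the norm $\sum\|a_\mu\|\rho^{w(\mu)}$. Substituting $u$ for $U$ defines
$$\sigma:L\to\mathcal B(W_\rho),\qquad W_\rho=W\cap\{|u_i|\le\rho^{\lambda_i}\text{ for all }i\}.$$
If $a\in L^\ell$ has no term before $\mu$, then the germ of $\sigma(a)$ satisfies
$$\sigma(a)\in a_\mu u^\mu+R^\ell_{>\mu},\tag{2}$$
because the later monomials are multiples of finitely many of them.

We use two moves to remove a term $a_\mu U^\mu$ from $a$.

* **(A)** If $\mu=\mu_k+\beta$, replace the term by $\sum_\nu a_\mu c_{k\nu}U^{\nu+\beta}$. This subtracts $\sigma(a_\mu U^\beta)g_k$ from $\sigma(a)$. Record this by adding $a_\mu U^\beta$ to a series $q_k$, which is initially zero.
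* **(B)** If $a_\mu(x)=0$, write $a_\mu=\sum u_if_i$ by $(*)$ and replace the term by $\sum f_iU_iU^\mu$. This does not change $\sigma(a)$.

The new terms come after $\mu$. For all small $\rho$, their total norm is at most half that of the removed term, whatever $a$ and $\mu$ are.

**Theorem 2.3.** *Let $x$ be a privileged point.*

*(i) The ring $R=\mathcal O_x$ is noetherian.*

*(ii) Given finitely many matrices $M$ over $R$, every small enough $V$ carries a chart $E'$, injecting into $R$, with the following property. Every vector $f$ over $E'$ that lies in the image of one of the $M$ over $R$ equals $Mh$, with $h$ over $E'$ and $\|h\|\le C\|f\|$.*

We call such a chart *adapted* to the matrices. If a row of generators of an ideal $J$ is among them, then $J\cap E'$ is generated by that row and is closed in $E'$.

*Proof.* Let $a\in L^\ell$ be such that the germ of $\sigma(a)$ lies in $N$. Go through the monomials in increasing order. If $\mu\in\Delta(N)$, apply (A). Otherwise (2) shows that $a_\mu$ is not a unit of $R$, and we apply (B). The germ of $\sigma(a)$ stays in $N$.

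The norms of all removed terms add up to at most $2\|a\|$. So the created terms are absolutely summable, and the current series tends to $0$. Hence, on $W_\rho$,
$$\sigma(a)=\sum_k\sigma(q_k)g_k,\qquad\|q_k\|\le2\rho^{-w(\mu_k)}\|a\|.\tag{3}$$
Every element of $N$ is defined on some $V$, and the $g_k$ do not depend on $V$. So they generate $N$, which proves (i).

For (ii), choose $\varepsilon,V,E,\rho$ to suit the images of all the matrices and also the zero ideal. Take $V$ so small that each $g_k$ attached to $M$ is in the image of $M$ over $\mathcal B(V)$. Put $E'=L/\ker\sigma$. Formula (3) for the zero ideal shows that $E'\to R$ is injective. For the other modules it gives the required bounds. ∎

**Corollary 2.4 (Nullstellensatz).** *Let $x$ be privileged and $J\subset\mathcal O_x$ an ideal. If $f$ vanishes on the zero set of $J$ near $x$, then $f\in\sqrt J$.*

*Proof.* Suppose $f\notin\mathfrak q$ for a prime $\mathfrak q\supset J$. On an arbitrarily small box $V$, take a chart $E$ adapted to $\mathfrak q$ and $(\mathfrak q,f)$. In the non-zero Banach ring $E/(\mathfrak q\cap E)$ we have $\|h\|\le C\|fh\|$ for all $h$, so $f$ has positive spectral radius. The spectrum of this ring maps to the zero set of $\mathfrak q$ in $V$, a contradiction. ∎

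## 3. Lemniscates

Let $V\subset X_n$ be a box, let $P\in\mathcal B(V)[T]$ be monic of degree $d\ge1$, and let $0\le r<s$. Put
$$\Lambda_V(r,s)=\{y\in\pi^{-1}(V):r\le|P(y)|\le s\}.$$
For a Banach $\mathcal B(V)$-algebra $E$, let $E\langle r,s\rangle$ be the ring of series
$$\sum_{0\le i<d}\ \sum_m a_{im}T^iP^m\quad\text{with}\quad\sum\|a_{im}\|\max(r^m,s^m)<\infty .$$
Here $m\in\mathbf Z$, or $m\in\mathbf N$ if $r=0$. Formally, one takes Laurent series in a variable $Z$ and adjoins a root of $P(T)-Z$. We call the $a_{im}$ the *coefficients*. Summation gives a morphism $\mathcal B(V)\langle r,s\rangle\to\mathcal B(\Lambda_V(r,s))$.

Say that $(r',s')$ is *inside* $(r,s)$ if $r<r'<s'<s$ or $0=r=r'<s'<s$. The next estimate takes the place of condition $(N)$ of [Po13]. It needs no assumption of separability and none on boundaries.

**Proposition 3.1.** *If $(r',s')$ is inside $(r,s)$, expansion in series defines a bounded morphism $\mathcal B(\Lambda_V(r,s))\to\mathcal B(V)\langle r',s'\rangle$, compatible with restriction of functions.*

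*Proof.* The spectrum of $\mathcal B(V)\langle r,s\rangle$ maps to $\Lambda_V(r,s)$. So a fraction $f$ without poles on this set has an expansion $\sum_if_i(P)T^i$, with $f_i=\sum_ma_{im}Z^m$. Let $M$ be its uniform norm. Choose $(r'',s'')$ inside $(r,s)$, with $(r',s')$ inside it. It suffices to prove
$$|a_{im}(c)|\max(r''^m,s''^m)\le CM\qquad(c\in V),$$
with $C$ independent of $f,i,m,c$.

Let $K$ be a complete algebraically closed extension of $\mathcal H(c)$ with $|K^\times|=\mathbf R_{>0}$. By Cauchy's inequalities, it is enough to bound $|f_i(\zeta)|$ by $CM$ for $\zeta\in K$ with $r''\le|\zeta|\le s''$.

The roots $t_1,\dots,t_d$ of $P-\zeta$ are bounded independently of $c$ and $\zeta$. There is a $\delta>0$, also independent of $c$ and $\zeta$, such that the closed discs of radius $\delta$ around the $t_j$ lie in $\{r\le|P|\le s\}$. The polynomial $\sum f_i(\zeta)T^i$ is the remainder of $f$ modulo $P-\zeta$. By Newton's interpolation formula it equals
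$$\sum_{k=1}^df[t_1,\dots,t_k]\,(T-t_1)\cdots(T-t_{k-1}).$$
We bound the divided differences of any $k$ of the roots by induction on $k$. Suppose two nodes, say $t_1$ and $t_k$, are more than $\delta/2$ apart. Then use
$$f[t_1,\dots,t_k]=\frac{f[t_2,\dots,t_k]-f[t_1,\dots,t_{k-1}]}{t_k-t_1}.$$
Otherwise expand $f$ at $t_1$, where its $m$-th Taylor coefficient is at most $M\delta^{-m}$. This gives
$$|f[t_1,\dots,t_k]|\le M\sum_m\binom m{k-1}\delta^{-m}(\delta/2)^{m-k+1}=2^k\delta^{1-k}M.\qquad∎$$

**Lemma 3.2.** *Let $V'$ be a compact neighbourhood of $x\in X_{n+1}$, and let $b=\pi(x)$. There are a box $V$ around $b$ and data $P,r,s$ such that $\mathcal B(V)\langle r,s\rangle$ is a chart on $V'$ at $x$, and:*

*(a) if $x$ is thick, then $r=0$ and $P$ is a prescribed monic lift of the minimal polynomial of $T(x)$ over $\kappa(b)$;*

*(b) if $x$ is not thick, then for every compact neighbourhood $W\subset V$ of $b$, an element of $\mathcal B(W)\langle r,s\rangle$ that vanishes at $x$ has all its coefficients vanishing at $b$.*

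*Proof.* It suffices to find in the fibre a set $\{r\le|P|\le s\}$ contained in the interior of $V'$, with $|P(x)|<s$, and with $r<|P(x)|$ unless $r=0$. By compactness, a slightly larger lemniscate over a small box still lies in $V'$, and Proposition 3.1 applies.

If $x$ is thick, it is the only zero of $P$ in the fibre, by (1.1). Any small $s$ will do.

If $x$ is not thick, then $b$ is ultrametric. By the structure of the Berkovich line, $x$ has a basis of *connected* neighbourhoods of this form. For types 1 and 4, take $P$ irreducible and $r=0$. For types 2 and 3, take for $P$ the product of the minimal polynomials of rigid points in finitely many directions below $x$. A small change of $P$ does not change the set, so we may take its coefficients in $\kappa(b)$ and lift them.

By (1.2) and analytic continuation, a function vanishing at $x$ vanishes on this whole connected affinoid domain. Its algebra is reduced, and free with basis $1,\dots,T^{d-1}$ over that of the annulus or disc. So all the coefficients vanish at $b$. ∎

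## 4. First properties of the local rings

**Proposition 4.1.** *Let $b\in X_n$ be privileged and let $x\in\pi^{-1}(b)$. Then $x$ is privileged and $\mathcal O_x$ is flat over $\mathcal O_b$. The ring $\mathcal O_x/\mathfrak m_b\mathcal O_x$ is a field if $x$ is not thick. If $x$ is thick, it is a discrete valuation ring with uniformizer $P$.*

*Proof.* Take $V,P,r,s$ as in Lemma 3.2, with $V$ small, and a chart $E$ on $V$ satisfying $(*)$ for $u_1,\dots,u_e$. Then $E\langle r,s\rangle$ is a chart on $V'$. Let $f\in E\langle r,s\rangle$ vanish at $x$.

If $x$ is not thick, apply $(*)$ to each coefficient of $f$. This proves $(*)$ at $x$ with the same $u_i$. If $x$ is thick, write $f=\sum_{i<d}a_{i0}T^i+Pg$, with $\|g\|\le\|f\|/s$. The $T(x)^i$ are linearly independent over $\kappa(b)$, so the $a_{i0}$ vanish at $b$. This proves $(*)$ for $u_1,\dots,u_e,P$.

Thus $x$ is privileged, and $\mathcal O_x$ is noetherian. A monic polynomial is non-zero in $\mathcal O_x/\mathfrak m_b\mathcal O_x$, since it vanishes on no non-empty open subset of the fibre. In particular $P$ is not nilpotent there, which gives the description of this ring.

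For flatness, consider a relation $\sum g_jf_j=0$ with $g_j\in\mathcal O_b$ and $f_j\in\mathcal O_x$. By Lemma 3.2 it holds in some $\mathcal B(V)\langle r,s\rangle$, hence coefficient by coefficient. Let the columns of $M$ generate the relations among the $g_j$ over $\mathcal O_b$, and take a chart $E$ at $b$ adapted to $M$. Dividing each coefficient gives $(f_j)=Mh$ with $h$ over $E\langle r,s\rangle$. This is the equational criterion for flatness. ∎

The same argument shows that a series whose coefficients all have their germs in an ideal $I\subset\mathcal O_b$ belongs to $I\mathcal O_x$.

Induction on $n$ gives the first main result.

**Theorem 4.2.** *Let $\mathcal A$ be a Banach ring, $b\in\mathcal M(\mathcal A)$ a privileged point and $x\in\mathbf A^{n,\mathrm{an}}_{\mathcal A}$ a point above $b$. Then $x$ is privileged, the rings $\mathcal O_b$ and $\mathcal O_x$ are noetherian, and $\mathcal O_b\to\mathcal O_x$ is flat. Its closed fibre is regular of dimension at most $n$. In particular, $\mathcal O_x$ is regular if and only if $\mathcal O_b$ is.*

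**Remark 4.3.** If $\mathcal O_b$ is a field and $b$ has a countable basis of neighbourhoods $(V_j)$, the hypothesis is also necessary. Suppose $b$ is not privileged. Then some $\mathcal B(V)$ contains functions $a_j$ with zero germ at $b$ and with $a_j\ne0$ on $V\cap V_j$. For rapidly increasing $k_j$, the series $\sum a_jT^{k_j}$ is a non-zero germ at the origin of the fibre, and every power of $T$ divides it.

## 5. Excellence of the local rings

The proof of excellence in [Po13] uses Weierstrass division and the theorem of Ducros [Du]. The classical proof over $\mathbf C$ uses derivations. At a privileged point we have no Weierstrass division along the base, and no derivations. We show instead that the components of the formal singular locus are rigid, and that rigid formal objects converge.

**Proposition 5.1.** *Let $(A,\mathfrak m)$ be a quotient of the local ring $R$ at a privileged point. Let $F:A^h\to A^\ell$ be a polynomial map with a zero $\hat z\in\hat A^h$. Suppose there is a $c$ such that, for all $z\in\hat z+\mathfrak m^c\hat A^h$ and all $t\in\mathbf N$,*
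$$F(z)\in\mathfrak m^t\hat A^\ell\ \Longrightarrow\ F(z)\in\operatorname{Im}dF(\hat z)+\mathfrak m^{t+1}\hat A^\ell.\tag{4}$$
*Then $F$ has a zero in $A^h$ that is congruent to $\hat z$ modulo $\mathfrak m^c$.*

*Proof.* If $A=R/(f_1,\dots,f_m)$, lift $F$ and replace it by $F(z)+\sum f_iv_i$, with new unknowns $v_i\in R^\ell$. This preserves (4), so we may assume $A=R$.

Form $\Delta=\Delta(\operatorname{Im}dF(\hat z))$ in $\hat R^\ell$, with generators $\mu_k$, and fix $c_0\ge1$ larger than every $|\mu_k|$. Choose $b_k\in R^h$ with $dF(\hat z)b_k\in u^{\mu_k}+\hat R^\ell_{>\mu_k}$. Choose $z_0\in R^h$ congruent to $\hat z$ modulo $\mathfrak m^n$, where $n>c+4c_0$. The vectors $g_k=dF(z_0)b_k$ then satisfy relations (1). Write
$$F\Big(z_0-\sum q_kb_k\Big)=F(z_0)-\sum q_kg_k+Q(q),$$
where $Q$ has no terms of degree less than $2$. Take $V$, $E$ and $L$ as in Section 2, with all these data defined on $V$.

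Start with $q=0$, and with $a\in L^\ell$ homogeneous of degree $n$ such that $\sigma(a)=F(z_0)$. Then $\|a\|\le C_0\rho^n$. Run the algorithm of Theorem 2.3 with one change: when move (A) turns $q$ into $q'$, also add $Q(q')-Q(q)$ to $a$. This maintains
$$\sigma(a)=F(z),\qquad z=z_0-\sum\sigma(q_k)b_k.$$
The terms of $q$ have degree at least $n-c_0$. So the extra terms at step $\mu$ have degree at least $|\mu|+n-2c_0>|\mu|$, and $z\equiv\hat z$ modulo $\mathfrak m^c$. If $\mu\notin\Delta$, then (2) and (4) force $a_\mu(x)=0$, so move (B) is available.

We claim that, for small $\rho$, each step creates terms of total norm at most $3/4$ of the norm removed. Assume this for the earlier steps. The total norm removed, including the current step, is then at most $4C_0\rho^n$. Hence $\|q\|$ and $\|q'\|$ are at most $4C_0\rho^{n-2c_0}$. On the unit ball we have
$$\|Q(q')-Q(q)\|\le C_1\max(\|q\|,\|q'\|)\,\|q'-q\|,$$
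with $C_1$ independent of $\rho$. This is at most $4C_0C_1\rho^{n-4c_0}$ times the norm removed at the current step. The factor is below $1/4$ for small $\rho$, which proves the claim.

It follows that $q$ converges and $a$ tends to $0$. The limit $z$ is a zero of $F$. ∎

**Lemma 5.2.** *Let $\mathcal R$ be a complete noetherian local ring containing $\mathbf Q$. Assume it is not regular, but is regular outside its closed point. Then there are ideals of finite colength $\mathcal R=\mathfrak b_0\supset\mathfrak b_1\supset\dots\supset\mathfrak b_d$, with $\mathfrak b_1$ maximal and $\mathfrak b_i\mathfrak b_j\subset\mathfrak b_k$ for $k\le i+j$, that have the following property. If $\mathcal R$-linear maps $\varphi_k:\mathfrak b_k\to\mathcal R/\mathfrak b_k$ satisfy*
$$\varphi_k(fg)=f\varphi_j(g)+g\varphi_i(f)\qquad(f\in\mathfrak b_i,\ g\in\mathfrak b_j,\ k\le i+j),\tag{5}$$
*then they are all zero.*

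*Proof.* Write $\mathcal R=K[[t_1,\dots,t_h]]/I$ with $0\ne I\subset(t)^2$. Call weights on the variables *admissible* if every monomial of every element of $I$ has weight at least $1$. We construct coordinates and admissible rational weights $\frac12\ge w_1\ge\dots\ge w_h>0$. We also construct $f_l\in I$ and multi-indices $\beta_l$, supported in $\{1,\dots,l\}$ and of weight $1-w_l$, such that
$$\partial^{\beta_l}f_l\equiv(\text{unit})\cdot t_l\pmod{(t_1,\dots,t_{l-1})}.\tag{6}$$

Suppose this has been done up to $l-1$. Let $w_l$ be the least weight that can admissibly be given to all of $t_l,\dots,t_h$. If it were $0$, then $I\subset(t_1,\dots,t_{l-1})^2$. This is impossible, since $I\ne0$ and the singularity is isolated. So $w_l>0$, and some $f_l\in I$ contains a monomial $t^\alpha$ of weight $1$ with $m=\alpha_l+\dots+\alpha_h>0$.

After a linear change of $t_l,\dots,t_h$ we may assume $\alpha_l=m$. Lower $\alpha_l$ by one to get $\beta_l$. Modulo $(t_1,\dots,t_{l-1})$, the series $\partial^{\beta_l}f_l$ is a unit times some $t_l-\psi(t_{l+1},\dots,t_h)$ with $\psi(0)=0$. Take this as the new $t_l$. The linear change leaves $\partial_1,\dots,\partial_{l-1}$ unchanged, and the last substitution leaves $\partial_l$ unchanged as well. Both preserve admissibility. This completes the induction.

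Let $d$ be a common denominator of the weights. Let $\mathfrak c_k$ be generated by the monomials of weight at least $k/d$, and put $\mathfrak b_k=\mathfrak c_k/I$ for $k\le d$. Given the $\varphi_k$, lift $\varphi_{dw_l}(t_l)$ to $\xi_l\in K[[t]]$ and put $\xi=\sum\xi_l\partial_l$. By (5) and linearity, $\varphi_k(f)\equiv\xi(f)$ modulo $\mathfrak c_k$ for all $f\in\mathfrak c_k$. In particular $\xi(I)\subset\mathfrak c_d$. It remains to show that $\xi$ has no component of negative weight.

Suppose it has one, and let $\xi'=\sum\xi'_i\partial_i$ be the component of lowest weight. It kills the weight $1$ part $\bar f$ of each $f\in I$. Let $l$ be least with $\xi'_l\ne0$. Each non-zero $\xi'_i$ has weight less than $w_l$, so it involves none of $t_1,\dots,t_l$. Therefore $\xi'$ commutes with $\partial^{\beta_l}$ and kills $\partial^{\beta_l}\bar f_l$. By (6), this form of weight $w_l$ is a linear combination of $t_1,\dots,t_l$ in which $t_l$ occurs. So $\xi'_l=0$, a contradiction. ∎

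**Theorem 5.3.** *Let $x$ be a privileged point. The formal fibres of $\mathcal O_x$ at primes of residue characteristic zero are geometrically regular. If $\kappa(x)$ has characteristic zero, then $\mathcal O_x$ is excellent. If it has characteristic $p$, then $\mathcal O_x$ is excellent if and only if $\mathcal O_x/p\mathcal O_x$ is.*

*Proof.* A henselian noetherian local ring with geometrically regular formal fibres is excellent ([Ma, Theorems 75 and 76]; see [EGA, §18.9] for universal catenarity). By (1.1), it is therefore enough to prove the first assertion.

Let $(A,\mathfrak m)$ be a quotient of $\mathcal O_x$ that is a domain of characteristic zero. Suppose $\hat A$ has a singular prime $\mathfrak Q$ with $\mathfrak Q\cap A=0$, and take a minimal one. As $\hat A$ is excellent, Lemma 5.2 applies to the completion $\mathcal R$ of $\hat A_{\mathfrak Q}$. Let $\mathfrak a_k\subset\hat A$ be the inverse image of $\mathfrak b_k$. Then $\mathfrak a_1=\mathfrak Q$, $\mathfrak a_k\otimes\mathcal R=\mathfrak b_k$ and $\hat A/\mathfrak a_k\subset\mathcal R/\mathfrak b_k$. So the $\mathfrak a_k$ also admit no non-zero family satisfying (5).

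*The equations.* Choose a row $y_k$ of generators of $\mathfrak a_k$, and a matrix $s_k$ whose columns generate their relations. For each triple $\tau=(i,j,k)$ with $k\le i+j$, choose a matrix $m_\tau$ with $y_i\otimes y_j=y_km_\tau$. These data form a zero $\hat z$ of the polynomial map
$$F(y,s,m)=\big(y_ks_k,\ \ y_i\otimes y_j-y_km_\tau\big)_{k,\tau}.$$
For invertible matrices $g_k,h_k$ and arbitrary matrices $n_\tau$, consider the substitution
$$y_k\mapsto y_kg_k,\qquad s_k\mapsto g_k^{-1}s_kh_k,\qquad m_\tau\mapsto g_k^{-1}(m_\tau+s_kn_\tau)(g_i\otimes g_j).\tag{7}$$
Assume that $g_k-1$, $h_k-1$ and $n_\tau$ have entries in $\mathfrak m\hat A$. If $F(z)\equiv0$ modulo $\mathfrak m^t$, then (7) does not change $F(z)$ modulo $\mathfrak m^{t+1}$.

Let $\Theta$ be the derivative of (7) at $\hat z$ with respect to $(g,h,n)$, taken at $(1,1,0)$. We claim that $\ker dF(\hat z)=\operatorname{Im}\Theta$. Since (7) preserves the zeros of $F$, the image lies in the kernel. Conversely, let $(\dot y,\dot s,\dot m)$ be in the kernel. The first equations show that $y_kv\mapsto\dot y_kv$ defines a map $\mathfrak a_k\to\hat A/\mathfrak a_k$. The second ones give (5). So these maps vanish, and $\dot y_k=y_kG_k$ for some matrices $G_k$. Subtracting $\Theta(G,0,0)$, we may assume $\dot y=0$. Then $y_k\dot s_k=0$ and $y_k\dot m_\tau=0$, so $\dot s_k$ and $\dot m_\tau$ factor through $s_k$. This proves the claim.

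*Condition (4).* Let $c_1$ be an Artin–Rees constant for the images of $dF(\hat z)$ and $\Theta$, and put $c=2c_1+1$. Let $z=\hat z+\eta$ with $\eta\equiv0$ modulo $\mathfrak m^n$, where $n\ge c$. Suppose $F(z)\equiv0$ modulo $\mathfrak m^t$. We have $F(z)\equiv dF(\hat z)\eta$ modulo $\mathfrak m^{2n}$, so (4) holds if $2n>t$.

If $2n\le t$, then $dF(\hat z)\eta\equiv0$ modulo $\mathfrak m^{2n}$. Hence $\eta\equiv\Theta(G,H,N)$ modulo $\mathfrak m^{2n-c_1}$, for some $G,H,N\equiv0$ modulo $\mathfrak m^{n-c_1}$. Apply (7) with $(1-G,1-H,-N)$. The new point is congruent to $\hat z$ modulo $\mathfrak m^{2n-2c_1}$, hence modulo $\mathfrak m^{n+1}$, and $F(z)$ is unchanged modulo $\mathfrak m^{t+1}$. Repeating this until $2n>t$ proves (4).

*Conclusion.* Proposition 5.1 gives a zero $z$ of $F$ over $A$, congruent to $\hat z$ modulo $\mathfrak m^c$. The preceding paragraph applies to it for every $t$, so substitutions (7) bring $z$ arbitrarily close to $\hat z$. They do not change the ideal of $\hat A$ generated by its row $y_1$. That ideal is therefore $\mathfrak Q$. So $\mathfrak Q$ is generated by elements of $\mathfrak Q\cap A=0$, and $\hat A_{\mathfrak Q}$ is a field. This contradicts the choice of $\mathfrak Q$. ∎

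We now turn to residue characteristic $p$.

**Definition 5.4.** A point $x$ of residue characteristic $p$ is *$F$-finite* if there are $c_1,\dots,c_h\in\mathcal O_x$ with the following property. For each small enough compact neighbourhood $V$, there are a compact neighbourhood $W\subset V$ and a constant $C$ such that every $f\in\mathcal B(V)$ can be written in $\mathcal B(W)$ as
$$f=\sum c_jg_j^p+pf',\qquad\|g_j\|_W^p,\ \|f'\|_W\le C\|f\|_V.$$

For a ring of integers of a number field, every point of residue characteristic $p$ is $F$-finite. Take for the $c_j$ representatives of the finite ring $\mathcal O_x/p\mathcal O_x$, and take $g_j\in\{0,1\}$.

**Theorem 5.5.** *Let $b\in\mathcal M(\mathcal A)$ be privileged. Assume that $\kappa(b)$ has characteristic zero or that $b$ is $F$-finite. Then the local ring of any analytic space over $\mathcal A$ at any point above $b$ is excellent.*

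*Proof.* It suffices to treat a point $x$ of $X_n$. In characteristic zero, apply Theorems 4.2 and 5.3. In characteristic $p$, a noetherian ring whose Frobenius map is finite is excellent [Ku]. This applies to $\mathcal O_x/p\mathcal O_x$ when $x$ is $F$-finite. So we need only show that $F$-finiteness passes from $\pi(x)$ to $x$.

For an absolutely convergent sum we have
$$\Big(\sum\gamma_k\Big)^p-\sum\gamma_k^p=p\gamma,\qquad\|\gamma\|\le\Big(\sum\|\gamma_k\|\Big)^p.\tag{8}$$
Expand $f\in\mathcal B(V')$ as $\sum a_{im}T^iP^m$ by Lemma 3.2. Write $a_{im}=\sum_jc_jg_{i,m,j}^p+pa'_{im}$ over $W$. For $0\le l<p$, the series $G_{ilj}=\sum_kg_{i,pk+l,j}P^k$ converges absolutely on a slightly smaller lemniscate. The sum of the norms of its terms is at most $C\|f\|^{1/p}$. By (8),
$$f=\sum c_jT^iP^l\,G_{ilj}^p+pf',$$
with the required bounds. After shrinking $W$, each of the finitely many polynomials $c_jT^iP^l$ is, modulo $p$, a combination with $p$-th power coefficients of the $c_{j'}T^{l'}$ with $l'<p$. A last use of (8) shows that these elements, which do not depend on $V'$, satisfy Definition 5.4. ∎

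Some hypothesis is needed in characteristic $p$, even for the base rings of [Po13].

**Corollary 5.6.** *Let $(k,|\cdot|)$ be a valued field of characteristic $p$ with $[k:k^p]<\infty$. Let $\mathcal A$ be $k$ with the hybrid norm $\max(|\cdot|_0,|\cdot|)$, where $|\cdot|_0$ is the trivial absolute value. All local rings of all $\mathbf A^{n,\mathrm{an}}_{\mathcal A}$ are excellent if and only if $\hat k/k$ is separable.*

*Proof.* Let $(c_j)$ be a basis of $k$ over $k^p$. It spans $\hat k$ over the complete field $\hat k^p$, and it is a basis there exactly when $\hat k/k$ is separable. In that case $f=\sum c_jg_j^p$ implies $|g_j|^p\le C|f|$. The points of $\mathcal M(\mathcal A)$ are the $|\cdot|^t$ with $t\in[0,1]$, and $\mathcal B(V)$ is $k$ or $\hat k$ for an interval $V$. So all points are $F$-finite.

The converse is the classical obstruction for convergent series. Suppose $\sum c_j\gamma_j^p=0$ in $\hat k$, with $\gamma_1=1$. The local ring at the origin above $|\cdot|_0$ is the ring $k\{T\}$ of convergent series; let $K$ be its fraction field. Choose $\lambda_m\in k$ with $|\lambda_m|\ge m!$. Choose $\gamma_{jm}\in k$, with $\gamma_{1m}=1$, so close to $\gamma_j$ that $|\sum_jc_j\gamma_{jm}^p|\le|\lambda_m|^{-p}$. Put $g_j=\sum_m\lambda_m\gamma_{jm}T^m$.

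Then $f=\sum c_jg_j^p$ converges and $g_1$ diverges. If $k\{T\}$ were excellent, $k((T))/K$ would be separable. The linear relation between $f$ and the $c_j$, which is unique up to a scalar, would then be defined over $K^p$. This would give $g_1\in K\cap k[[T]]=k\{T\}$. ∎

An inseparable example is $k=\mathbf F_p(t,\theta^p)\subset\mathbf F_p((t))$, with $\theta$ transcendental over $\mathbf F_p(t)$.

## 6. Coherence of the structure sheaf

Oka's argument, which [Po13] follows, needs a function that is non-zero on the fibre. Over a base of higher dimension, we have one only outside a hypersurface of the base. A maximum principle will control what happens near that hypersurface.

A closed subset $\Gamma$ of $K=\mathcal M(E)$ is a *boundary* if every element of $E$ attains its maximum modulus on $\Gamma$. Boxes of $K$ are defined using elements of $E$. For a box $\Pi$, let $\partial\Pi$ be the subset where one of the defining inequalities is an equality.

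**Lemma 6.1.** *Let $\Gamma$ be a boundary of $K$ and $\Pi\subset K$ a non-empty box. Every uniform limit of fractions without poles on $\Pi$ attains its maximum modulus on $(\Gamma\cap\Pi)\cup\partial\Pi$.*

*Proof.* We impose the inequalities one at a time, passing to the uniform completion at each step. So we may assume that $\Pi$ is $K_+=\{|g|\ge r\}$ or $K_-=\{|g|\le r\}$. By density, it is enough to treat $f\in E[g^{-1}]$ in the first case and $f\in E$ in the second. View $f$ as a polynomial in $Z^{-1}$.

Suppose $|f|<M'$ on $(\Gamma\cap\Pi)\cup\partial\Pi$, where $0<M'<M=\max_\Pi|f|$. Consider the ring of Laurent series over $E$ with norm $\sum\|a_m\|r^m$. Its quotient by the closure of $(Z-g)$ has spectrum $\{|g|=r\}$. So for large $n$ we can write $f^n=(Z-g)q+\eta$ with $\|\eta\|\le M'^n$. Split $q$ and $\eta$ into their parts of negative and non-negative degree. In the two cases respectively, put
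$$h=f^n-(Z-g)q_{<0}-\eta_{<0}=(Z-g)q_{\ge0}+\eta_{\ge0},$$
$$h=f^n-(Z-g)q_{\ge0}-\eta_{\ge0}=(Z-g)q_{<0}+\eta_{<0}.$$
Comparing degrees shows that $h\in E$. Substituting $Z=g$ gives $|h-f^n|\le M'^n$ on $\Pi$, and $|h|\le M'^n$ outside $\Pi$. Thus $|h|\le2M'^n$ on $\Gamma$, while $\max_K|h|\ge M^n-M'^n$. This is impossible for large $n$. ∎

**Lemma 6.2.** *Let $V\subset X_n$ be a box, $E$ a Banach $\mathcal B(V)$-algebra and $\Gamma$ a boundary of $K=\mathcal M(E)$. Let $\mathcal I$ be an ideal sheaf of finite type defined near the image of $K$. If $\mathcal I$ vanishes at every point of the image of $\Gamma$, then it vanishes at every point of the image of $K$.*

*Proof.* Cover the image of $K$ by finitely many small open sets, each defined by inequalities $|g_i|<r$ or $|g_i|>r$ on polynomials $g_1,\dots,g_m$, with $r>0$ and $m\ge1$. Choose them so that, near the closure of each, $\mathcal I$ is generated by a tuple $F$ of uniform limits of fractions. Write $|F|$ for the largest modulus of an entry. By compactness, $|F|\le C_0|F'|$ on the overlaps.

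Take $\tau>0$ below all the bounds $r$, and put $\theta_i=\delta^{-1}\max(0,\log(|g_i|/\tau))$. For small $\delta>0$, each box
$$\Pi_\nu=\{z\in K:\max_i|\theta_i(z)-\nu_i|\le m\},\qquad\nu\in\mathbf N^m,$$
maps into one of the open sets. Let $F_\nu$ be the corresponding tuple. Only finitely many $\Pi_\nu$ are non-empty. On $\Pi_\nu$, using the euclidean norm, define
$$\psi_\nu=\log|F_\nu|+C|\theta|^2-C|\theta-\nu|^2,$$
where $C>0$, $2C/\delta\in\mathbf N$ and $C(m^2-m/4)>\log C_0$. Then $e^{\psi_\nu}$ is the maximum of finitely many functions $c\,|fg^\alpha|$, with $c>0$ and $f$ an entry of $F_\nu$.

Suppose the lemma fails. The largest value $M$ taken by the $\psi_\nu$ is then finite. By Lemma 6.1, some $\psi_\nu$ takes it at a point $z$ of $\Gamma$ or of $\partial\Pi_\nu$. On $\Gamma$ we have $\psi_\nu=-\infty$. On $\partial\Pi_\nu$ we have $|\theta-\nu|^2\ge m^2$, whereas a lattice point $\nu'$ nearest to $\theta(z)$ has $|\theta(z)-\nu'|^2\le m/4$. So $\psi_{\nu'}(z)>M$, a contradiction. ∎

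From now on, $\Omega\subset B$ is an open set whose points are privileged and have regular local rings. By Theorem 4.2, the same holds for its inverse image $\Omega_n\subset X_n$.

An ideal $J\subset\mathcal O_x$ extends to nearby points by means of generators. Call it *persistent* if $\operatorname{ht}J\mathcal O_y\ge\operatorname{ht}J$ for all $y$ near $x$, the unit ideal having infinite height. An ideal is persistent if its minimal primes are.

**Lemma 6.3.** *Let $x\in\Omega_n$ and $f_1,\dots,f_k\in\mathcal O_x$. If all primes containing the $f_i$ are persistent, then the sheaf of relations among the $f_i$ is of finite type near $x$.*

*Proof.* Extend the row $(f_i)$ to a finite free resolution. By the Buchsbaum–Eisenbud criterion [BH, 1.4.13], a finite free complex is acyclic if and only if, for each $i\ge1$, the minors of the expected size of its $i$-th map generate an ideal of grade at least $i$. Our resolution splits at every prime not containing all the $f_i$. So these ideals of minors are persistent. Grade equals height in a regular local ring, so the complex is acyclic near $x$. ∎

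**Lemma 6.4.** *Let $y\in\Omega_{n+1}$ and $c=\pi(y)$. Suppose all ideals of $\mathcal O_c$ are persistent. If $f\in\mathcal O_y\setminus\mathfrak m_c\mathcal O_y$, then every prime $\mathfrak q$ containing $f$ is persistent.*

*Proof.* By Proposition 4.1, $y$ is thick and, up to a unit, $f=P^m-g$ with $g\in\mathfrak m_c\mathcal O_y$. Let $h\in\mathcal O_y$. Choose $s$, and then a small $V$, so that $g$ and $h$ lie in $\mathcal B(V)\langle0,s\rangle$ and multiplication by $g$ has norm less than $s^m$.

Write each series as $\phi=P^m\alpha(\phi)+\beta(\phi)$, where $\beta(\phi)$ is a polynomial of degree less than $md$. The operator $\alpha$ has norm at most $s^{-m}$, so $\phi=h+g\alpha(\phi)$ has a solution. Then $h=f\alpha(\phi)+\beta(\phi)$. Hence $\mathcal O_y/(f)$ is finite over $\mathcal O_c$.

Put $\mathfrak p=\mathfrak q\cap\mathcal O_c$. By finiteness, $\mathfrak q$ contains a monic $G\in\mathcal O_c[T]$, and $\dim\mathcal O_y/\mathfrak q=\dim\mathcal O_c/\mathfrak p$. Thus $\operatorname{ht}\mathfrak q=\operatorname{ht}\mathfrak p+1$.

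Let $y'$ be near $y$, above $c'$. Flatness and persistence give $\operatorname{ht}\mathfrak p\mathcal O_{y'}\ge\operatorname{ht}\mathfrak p$. The polynomial $G$ is non-zero in the domain $\mathcal O_{y'}/\mathfrak m_{c'}\mathcal O_{y'}$. By flatness, it is a non-zero-divisor modulo $\mathfrak p\mathcal O_{y'}$. So $\operatorname{ht}\mathfrak q\mathcal O_{y'}\ge\operatorname{ht}\mathfrak p+1$. ∎

**Proposition 6.5.** *If all ideals at all points of $\Omega_n$ are persistent, the same holds on $\Omega_{n+1}$.*

*Proof.* Suppose not. Let $S=\mathcal O_x$ have a non-persistent prime, and let $\mathfrak P$ be a maximal one, of height $h$. Put $R=\mathcal O_{\pi(x)}$ and $\mathfrak p=\mathfrak P\cap R$. By flatness, the minimal primes of $\mathfrak pS$ have the same height as $\mathfrak p$ and are persistent. So $\mathfrak P$ strictly contains one of them, say $\mathfrak P_0$.

*Step 1: a hypersurface of the base.* Take $f\in\mathfrak P\setminus\mathfrak P_0$ and expand it in some $\mathcal B(V)\langle r,s\rangle$. This ring is free over its subring of Laurent series in $P$. Let $\sum\chi_kY^k$ be the characteristic polynomial of $f$ over that subring. Let $k$ be least such that some coefficient $a$ of $\chi_k$ has its germ outside $\mathfrak p$. The earlier $\chi_j$ lie in $\mathfrak pS$. By Cayley–Hamilton, $f^k(\chi_k+ff')\in\mathfrak P_0$ for some $f'\in S$. Hence $\chi_k\in\mathfrak P$.

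On a fibre where $a\ne0$, the function $\chi_k$ is a non-zero Laurent series in $P$, so it vanishes on no non-empty open set. In particular $\chi_k\ne0$ in $S$. Let $f_1\in\mathfrak P$ be one of its prime factors in the factorial ring $S$. On a neighbourhood $O$ of $x$, we then have
$$f_1\notin\mathfrak m_{\pi(y)}\mathcal O_y\quad\text{whenever }a(y)\ne0.\tag{9}$$
By Lemma 6.4, $a(x)=0$. Since $a\notin\mathfrak P$, prime avoidance gives $f_2,\dots,f_h\in\mathfrak P$ such that $a,f_1,\dots,f_h$ is a regular sequence. Shrink $O$ so that all these functions are defined on it.

The ideal $(\mathfrak P,a)$ has height $h+1$, and it is persistent by maximality of $\mathfrak P$. So $\operatorname{ht}\mathfrak P\mathcal O_y\ge h$ at the points $y$ near $x$ with $a(y)=0$.

To reach a contradiction, we prove by induction on $j$ that $\operatorname{ht}(f_1,\dots,f_j)\mathcal O_y\ge j$ at the points $y$ near $x$ with $a(y)\ne0$. For $j=1$ this follows from (9). For $j\ge2$, put $J=(f_1,\dots,f_{j-1})$ and write $f=f_j$.

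*Step 2: a boundary on the slice $|a|=\varepsilon$.* On a box contained in $O$, take a chart $E\to\mathcal B(W)$ at $x$ adapted to $J$, $(J,a)$ and $(J,a,f)$. Put $\bar E=E/(J\cap E)$. The pair $a,f$ is regular on $S/J$, so there is a $C$ with two properties:

* $\|w\|\le C\|aw\|$ for all $w\in\bar E$;
* for all $q,q'\in\bar E$ there is a $w$ with $\|q-aw\|,\ \|q'+fw\|\le C\|fq+aq'\|$.

For the second, write $fq+aq'=fq_0+aq_0'$ with bounds on $q_0$ and $q'_0$. Then $(q-q_0,q'-q_0')$ has the form $(aw,-fw)$.

Fix $\varepsilon$ with $0<C\varepsilon\le1/5$. Let $H$ be the ring of Laurent series over $\bar E$ with norm $\sum\|c_m\|\varepsilon^m$, in a variable $Z$. Both properties hold in $H$, coefficient by coefficient. By the first, $(a-Z)H$ is closed. Put $E_\varepsilon=H/(a-Z)$. We claim that
$$\|q\|\le4C\|fq\|\qquad(q\in E_\varepsilon).\tag{10}$$
Indeed, let $v=fq+(a-Z)q'$ in $H$, and let $\delta=\max(\|q\|,\|q'\|)$. The second property gives a $w$ with $\|q-aw\|,\|q'+fw\|\le C\|v\|+\delta/5$. The first then gives $\|w\|\le C(C\|v\|+6\delta/5)$. The pair $(q-(a-Z)w,\ q'+fw)$ yields the same $v$, and has norm at most $2C\|v\|+\delta/2$. Iterating proves (10).

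Apply (10) repeatedly to the powers of $q$. This gives $\max|q|\le4C\max|fq|$ on $K=\mathcal M(E_\varepsilon)$. It follows that $\Gamma=\{|f|\ge1/(8C)\}$ is a boundary of $K$. For if $|q|$ did not attain its maximum on $\Gamma$, a high power of $q$ would violate this inequality.

*Step 3: conclusion.* For $N\ge1$, consider the ideal sheaf $\mathcal I=(J:f^N)$. Since $f_1\in J$, it is of finite type on $O\cap\{a\ne0\}$, by (9) and Lemmas 6.3 and 6.4. It vanishes on the image of $\Gamma$, where $J$ vanishes and $f$ does not. By Lemma 6.2 it vanishes on the image of $K$. That image contains every zero of $J$ in $W$ with $|a|=\varepsilon$.

Now let $\varepsilon$ vary. Let $y$ be an interior point of $W$ with $0<|a(y)|<1/(5C)$. Corollary 2.4 gives $(J\mathcal O_y:f^N)\subset\sqrt{J\mathcal O_y}$ for every $N$. So $f$ lies in no minimal prime of $J\mathcal O_y$. Hence $\operatorname{ht}(J,f)\mathcal O_y\ge j$ near $x$, as required. ∎

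**Theorem 6.6.** *Let $\mathcal A$ be a Banach ring. Let $\Omega\subset\mathcal M(\mathcal A)$ be an open set whose points are privileged and have regular local rings. If $\mathcal O_\Omega$ is coherent, then so is the structure sheaf of every analytic space over $\mathcal A$ lying above $\Omega$.*

*Proof.* On $\Omega$, the Koszul homology sheaves of a regular sequence are coherent. So they vanish, in positive degrees, near the given point. Hence all ideals on $\Omega$ are persistent. By Proposition 6.5, the same holds on every $\Omega_n$. Lemma 6.3 gives coherence there, and coherence passes to quotients by ideals of finite type. ∎

The hypothesis on $\mathcal O_\Omega$ is necessary, since $\Omega$ is itself an analytic space. In dimension at most one, it follows from the principle of analytic continuation assumed in [Po13, 10.9].

## 7. A counterexample in dimension two

We show that the bound on the dimension in [Po13, 8.18] cannot be raised if the other hypotheses are kept as they stand.

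**Theorem 7.1.** *There is a Banach ring $\mathcal A\supset\mathbf Q$ with the following properties. Its spectrum is a segment, and all its local rings are strongly regular. They are fields except at one point $b$, where $\mathcal O_b=\mathbf Q[[u,v]]$. Yet $\mathbf A^{1,\mathrm{an}}_{\mathcal A}$ has a non-noetherian local ring above $b$.*

*Proof.* *The ring.* Let $p_1<p_2<\cdots$ be the primes, and put $\phi=\sum_{j\ge1}\sqrt{p_j}\,u^{2^j}$. On $\mathcal A=\mathbf Q[[u,v]]$ define
$$\nu(f)=\operatorname{ord}_uf(u,\phi),\quad\nu_0(f)=\operatorname{ord}_uf(u,0),\quad\omega=\min(\nu,\nu_0),\quad\|f\|=2^{-\omega(f)}.$$
For $j\ge0$, let $P_j=\prod\big(v-\sum_{i\le j}\pm\sqrt{p_i}\,u^{2^i}\big)\in\mathbf Q[u,v]$, the product running over all choices of signs. Then $\nu(P_j)=m_j$, where $m_j=(j+2)2^j$. The leading coefficient of $P_j(u,\phi)$ is $\sqrt{p_{j+1}}$ times a non-zero element of $\mathbf Q(\sqrt{p_1},\dots,\sqrt{p_j})$.

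For $n=\sum\epsilon_j2^j$ in base $2$, put $e_n=\prod P_j^{\epsilon_j}$ and $w_n=\nu(e_n)=\sum\epsilon_jm_j$. Since $\sum_{i<j}m_i=j2^j$, we have
$$0<w_n-w_{n-1}\le2n,\qquad w_n/n\to\infty.$$
We also have $e_n\in(u,v)^n$ and $e_n\equiv v^n$ modulo $u$. So each $f\in\mathcal A$ can be written uniquely as $a+v\sum_na_ne_n$, with $a,a_n\in\mathbf Q[[u]]$. The leading coefficients of the $e_n(u,\phi)$ are linearly independent over $\mathbf Q$. Therefore
$$\omega(f)=\min\big(\operatorname{ord}a,\ \min_n(\operatorname{ord}a_n+w_n+2)\big).$$
In particular $\mathcal A$ is a Banach ring.

*The spectrum.* Let $z$ be a point, and write $|u(z)|=2^{-t}$ with $t\in[1,\infty]$. If $v(z)=0$, then $z=2^{-t\nu_0}$. For $t=\infty$ this means the point $b$ where $u$ and $v$ both vanish.

If $v(z)\ne0$, then $\|vP_j\|=2^{-m_j-2}$ gives $|P_j(z)|^{1/2^j}\to0$. So $t<\infty$, and $v(z)$ is at distance zero from the compact set of conjugates $\sum\pm\sqrt{p_j}\,u^{2^j}$. Hence $z=2^{-t\nu}$.

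The spectrum thus consists of two segments joined at $b$. For a compact interval $V$ avoiding $b$, the ring $\mathcal B(V)$ is a field. So the local rings away from $b$ are strong fields. The sets $V_t=\{|u|\le2^{-t}\}$, for $t>1$, form a basis of neighbourhoods of $b$, and $\mathcal B(V_t)=(\mathcal A,\|\cdot\|^t)$.

*Strong regularity at $b$.* For $n\ge1$, write
$$ve_n=v\cdot ve_{n-1}+u\cdot\frac{ve_n-v^2e_{n-1}}u.$$
Both cofactors have $\omega\ge w_{n-1}+1\ge\omega(ve_n)-2n-1$. Since $n=o(w_n)$, for every $\varepsilon>0$ there is a $C_\varepsilon$ such that each $f$ vanishing at $b$ can be written
$$f=uf_1+vf_2,\qquad\omega(f_i)\ge(1-\varepsilon)\omega(f)-C_\varepsilon.\tag{11}$$
For $t'>t$, take $\varepsilon=1-t/t'$. This gives $\|f_i\|_{V_{t'}}\le K_{t',t}\|f\|_{V_t}$. If $V_{t'}$ lies in the interior of a compact set $V$, then $V$ contains some $V_t$ with $t<t'$. So $\mathcal O_b$ is strongly regular.

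*Failure of noetherianity.* Let $x$ be the point above $b$ with $|T(x)|=2$. The annuli $\Lambda_{V_t}(r,s)$, with $P=T$ and $1<r<2<s$, form a basis of its neighbourhoods. The series
$$h=\sum_{j\ge1}vP_jT^{m_j}$$
converges on $\Lambda_{V_2}(3/2,3)$.

Fix $N$ and apply (11) $N$ times, with $\varepsilon=1/(2N)$. For large $j$, this writes $vP_j$ as a combination of the monomials of degree $N$ in $u,v$, with cofactors satisfying $\omega\ge m_j/2-C$. The resulting series converge on $\Lambda_{V_4}(3/2,3)$. So $h\in v\mathcal O_x+\mathfrak m_x^N$ for every $N$.

If $\mathcal O_x$ were noetherian, Krull's intersection theorem would give $h\in v\mathcal O_x$. By Proposition 3.1, the series $\sum P_jT^{m_j}$ would then lie in some $\mathcal B(V_t)\langle r,s\rangle$ with $r<2<s$. But $\nu_0(P_j)=2^{j+1}$, so
$$\|P_j\|^t\,2^{m_j}\ge2^{(j+2-2t)2^j},$$
which tends to infinity. ∎
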